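\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corol}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dE}{\mathbf{E}}
\newcommand{\dP}{\mathbf{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\act}{\boldsymbol{a}}
\newcommand{\dor}{\boldsymbol{d}}

\begin{document}

\title[The interface in the presence of a seed bank]{Compactness, scaling limit and speed of the interface for the stochastic heat and FKPP equations with seed bank}
\author{Claude}
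\date{Autonomous unpublished manuscript}

\begin{abstract}
Nie proved that the stochastic heat equation with seed bank has a compact interface when it starts from a Heaviside function and its switching rates satisfy $c=c'\geq1$. We remove both restrictions, allow selection, and determine how large the interface is. At a fixed time its edges have Gaussian tails, whose exponent we identify. Without selection, the solution is close at large times to a step function located at a Brownian motion, whereas the two edges follow the running minimum and the running maximum of that Brownian motion, up to an almost sure error $o(t^\gamma)$ for every $\gamma>9/20$. The width, which is tight in the absence of a seed bank, therefore grows like $\sqrt t$. With selection, the right edge has a deterministic positive speed and the left edge converges to a finite limit. This answers both questions raised in Nie's paper.
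\end{abstract}

\maketitle

\section{Introduction and main results}

In the continuum stepping stone model of Shiga \cite{Sh}, the proportion $u(t,x)$ of individuals at $x\in\R$ carrying the first of two alleles solves
\begin{equation}\label{eq:classical}
\partial_tu=\tfrac12\Delta u+\alpha u(1-u)+\sqrt{\nu u(1-u)}\,\dot W .
\end{equation}
Here $\dot W$ is space-time white noise, $\nu>0$ is the strength of genetic drift and $\alpha\geq0$ is the strength of selection. This is the stochastic heat equation with Wright--Fisher noise if $\alpha=0$, and the stochastic FKPP equation if $\alpha>0$. The interface of a profile $f\colon\R\to[0,1]$ is the region between its edges
\[
L(f)=\inf\{x: f(x)<1\},\qquad R(f)=\sup\{x:f(x)>0\}.
\]
For \eqref{eq:classical}, an interface which is compact initially stays compact, and its long-time behaviour is known. If $\alpha=0$, its rescaled position converges to a Brownian motion (Tribe \cite{T}) and its width is tight (Mueller and Tribe \cite{MT}). If $\alpha>0$, it travels at a deterministic positive speed \cite{MS,CoDo,MMR}.

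Many populations also maintain a seed bank of dormant individuals, which neither move nor reproduce; see \cite{BGKW} for the non-spatial theory. Blath, Hammer and Nie \cite{BHN} added such a component $v$ to \eqref{eq:classical} and obtained
\begin{equation}\label{eq:main}
\begin{aligned}
\partial_tu&=\tfrac12\Delta u+c(v-u)+\alpha u(1-u)+\sqrt{\nu u(1-u)}\,\dot W,\\
\partial_tv&=c'(u-v),
\end{aligned}
\end{equation}
with switching rates $c,c'>0$. The work closest to ours is that of Nie \cite{Nie}. It shows that the interfaces of $u$ and $v$ are compact when $\alpha=0$, $\nu=1$, $c=c'\geq1$ and $u_0=v_0=\ind_{(-\infty,0]}$, by bounding the probability that an edge passes $b$ before time $t$ by $C(t)b^{-3}$. Two questions are left open there. Does the interface have a scaling limit, and how does it compare with Tribe's? Does compactness persist for $\alpha>0$, so that one can study the speed $\lim_{t\to\infty}R(u(t,\cdot))/t$? Related results concern the wave speed of \eqref{eq:main} without noise \cite{BHJN}, and on/off super-Brownian motion \cite{BJ}, whose support was shown to be increasing by Buckland and Jacobi \cite{BuJ}. To our knowledge both questions have remained open.

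We answer them for all values of the parameters. Throughout, $c,c',\nu>0$ and $\alpha\geq0$ are arbitrary, and
\[
p=\frac{c'}{c+c'},\qquad H_m=\ind_{(-\infty,m]} .
\]
We call measurable initial conditions $u_0,v_0\colon\R\to[0,1]$ \emph{admissible} if, for some $\ell\geq0$, both equal $1$ on $(-\infty,-\ell)$ and $0$ on $(\ell,\infty)$. We write $u_t=u(t,\cdot)$, $v_t=v(t,\cdot)$ and
\[
L_t=L(v_t),\qquad R_t=R(v_t).
\]

\begin{thm}\label{thm:compact}
Let $(u,v)$ solve \eqref{eq:main} with admissible initial conditions. Almost surely,
\[
-\infty<L_t\leq L(u_t)\leq R(u_t)\leq R_t<\infty\qquad\text{for all }t>0 .
\]
For every $t>0$,
\begin{equation}\label{eq:tails}
\lim_{b\to\infty}b^{-2}\log\PP(R_t>b)=\lim_{b\to\infty}b^{-2}\log\PP(L_t<-b)=-\frac1{2t}.
\end{equation}
If $v_0$ is left-continuous, then for every fixed $t>0$ we have $L(u_t)=L_t$ and $R(u_t)=R_t$ almost surely.
\end{thm}

\begin{thm}\label{thm:scaling}
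Let $\alpha=0$ and let the initial conditions be admissible. On the probability space of the solution there is a standard Brownian motion $B$ such that, for every $\gamma>9/20$, almost surely as $t\to\infty$,
\begin{gather*}
L_t=\min_{s\leq pt}B_s+o(t^\gamma),\qquad R_t=\max_{s\leq pt}B_s+o(t^\gamma),\\
\|u_t-H_{B_{pt}}\|_{L^1(\R)}+\|v_t-H_{B_{pt}}\|_{L^1(\R)}=o(t^\gamma).
\end{gather*}
Moreover, $\E[R_t-L_t]\sim\sqrt{8pt/\pi}$.
\end{thm}

By Brownian scaling it follows that, as $n\to\infty$,
\[
\Big(\frac{L_{n^2t}}n,\frac{R_{n^2t}}n,u(n^2t,n\,\cdot),v(n^2t,n\,\cdot)\Big)_{t\geq0}
\Longrightarrow
\Big(\min_{s\leq pt}B_s,\max_{s\leq pt}B_s,H_{B_{pt}},H_{B_{pt}}\Big)_{t\geq0},
\]
locally uniformly in time, with the topology of $L^1_{\rm loc}$ for the profiles. The edges also inherit the law of the iterated logarithm. Thus a seed bank merely slows down the bulk of the interface, but it changes the limit of the edges, however small $c$ is. For left-continuous $v_0$, Theorem \ref{thm:compact} shows that the edges of the \emph{active} population have the same limit in the sense of finite-dimensional distributions.

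\begin{thm}\label{thm:speed}
Let $\alpha>0$. There is a constant $V=V(c,c',\alpha,\nu)\in(0,\infty)$ such that, for all admissible initial conditions, almost surely
\[
\lim_{t\to\infty}\frac{R(u_t)}t=\lim_{t\to\infty}\frac{R_t}t=V
\qquad\text{and}\qquad \lim_{t\to\infty}L_t>-\infty .
\]
The constant is given by \eqref{eq:V} in terms of the rightmost particle of the dual process.
\end{thm}

The proof of Theorem \ref{thm:compact} uses an exponential functional with a singular test function, a device which comes from super-Brownian motion \cite{Is} and appears in \cite{T,Nie}. We apply it to $pu+(1-p)v$. As in the non-spatial model, the switching terms cancel in this combination, so no delay equation has to be solved. For the bulk in Theorem \ref{thm:scaling} we use the weighted midpoint of the interface, as in \cite{T,SSY}, and a continuum version of the number of inversions \cite{CoDu,SS}. The main difficulty is to show that the traces which the seed bank keeps at every visited site do not push the edge forward on their own. We handle this by thinning the dual process over a sequence of scales, an idea used for the voter model in \cite{BMSV}. For Theorem \ref{thm:speed}, superadditivity gives a speed for the dual process, and the main task is to show that the edge is no faster.

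We do not claim that the exponent $9/20$ is optimal. Nor do we claim that $R(u_t)=R_t$ at all times simultaneously. Exceptional times are plausible, since the active mass of on/off super-Brownian motion can hit zero \cite{BJ}.

\section{The stochastic heat and FKPP equations with seed bank}\label{sec:prelim}

The two theorems in this section are taken from \cite[Sections 1.2 and 2]{BHN}. Let $G(t,x,y)$ be the heat kernel and $(G_t)$ the heat semigroup.

\begin{thm}\label{thm:existence}
For all measurable $u_0,v_0\colon\R\to[0,1]$, Equation \eqref{eq:main} has a $[0,1]^2$-valued weak solution with $u$ continuous on $(0,\infty)\times\R$. It is unique in law and satisfies
\begin{align}
u(t,x)&=G_tu_0(x)+\int_0^t\!\!\int G(t-s,x,y)\big[c(v-u)+\alpha u(1-u)\big](s,y)\dd y\dd s\notag\\
&\qquad+\int_0^t\!\!\int G(t-s,x,y)\sqrt{\nu u(1-u)}(s,y)\,W(\mathrm{d}s,\mathrm{d}y),\label{eq:mild}\\
v(t,x)&=e^{-c't}v_0(x)+c'\int_0^te^{-c'(t-s)}u(s,x)\dd s.\label{eq:delay}
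\end{align}
\end{thm}

We take the filtration $(\F_t)$ to be right-continuous. As usual, uniqueness in law for all initial conditions yields the strong Markov property. Put $\mathcal E=\R\times\{\act,\dor\}$ and define $w_t\colon\mathcal E\to[0,1]$ by $w_t(x,\act)=u(t,x)$ and $w_t(x,\dor)=v(t,x)$.

\begin{defn}
An \emph{on/off Brownian motion} is a process in $\mathcal E$ whose marker jumps from $\act$ (active) to $\dor$ (dormant) at rate $c$ and back at rate $c'$. Its position is $x+B_{O_t}$, where $O_t$ is the time spent active up to $t$ and $B$ is an independent Brownian motion. We denote its semigroup by $(S_t)$.

The \emph{dual process} $(\Xi_t)$, with law $\dP$, is a finite system of such particles. They move independently, and each active particle splits into two active particles at rate $\alpha$. Each pair merges at rate $\nu/2$ with respect to the intersection local time which it collects while both of its members are active.
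\end{defn}

\begin{thm}\label{thm:duality}
For all $w_0$, all finite configurations $\Xi_0$ and all $t\geq0$,
\[
\E\prod_{\xi\in\Xi_0}(1-w_t(\xi))=\dE\prod_{\xi\in\Xi_t}(1-w_0(\xi)).
\]
\end{thm}

We record some consequences. If $\alpha=0$, then $\E w_t=S_tw_0$. If $\mu$ is a finite measure on $\mathcal E$, $\mu(w)=\int w\dd\mu$, and $\Xi_0$ is a Poisson process with intensity $\mu$ under $\dP^\mu$, then
\begin{equation}\label{eq:poisson}
\E\, e^{-\mu(w_t)}=\dE^\mu\prod_{\xi\in\Xi_t}(1-w_0(\xi)).
\end{equation}
Regard a merged particle as a descendant of both of its parents. A merger changes neither position nor marker, so the descendants of any subset of the particles form a copy of the dual process. Following one child at each splitting gives a \emph{line of descent}, which is an on/off Brownian motion. Also, $\Xi$ is contained in the system without mergers. Hence, starting from one particle at $x$, we have for $f\geq0$
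\begin{equation}\label{eq:manytoone}
\dE\sum_{(y,\sigma)\in\Xi_t}f(y)\leq e^{\alpha t}\,\dE f(x+B_{O_t}).
\end{equation}
Since $O_t$ has mean $pt+O(1)$ and variance $O(t)$,
\begin{equation}\label{eq:ontime}
\dP(O_t\leq pt/2)\leq C/t .
\end{equation}
If $w_0$ vanishes to the right of $r$, then duality and \eqref{eq:manytoone} give
\begin{equation}\label{eq:firstmoment}
\E\, w_t(x,\sigma)\leq \exp\Big(|\alpha| t-\frac{(x-r)^2}{2t}\Big),\qquad x\geq r.
\end{equation}
The \emph{reflected solution} $\bar w_t(x,\sigma)=1-w_t(-x,\sigma)$ solves \eqref{eq:main} with $-\alpha$ in place of $\alpha$, and its right edge is $-L_t$. It satisfies \eqref{eq:firstmoment} too, as one sees by keeping only one line of descent in Theorem \ref{thm:duality}.

By \eqref{eq:delay} and the continuity of $u$,
\begin{equation}\label{eq:Rmonotone}
R_t=R(v_0)\vee\sup_{0<s<t}R(u_s)\geq R(u_t),\qquad t>0.
\end{equation}
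Thus $R_t$ is non-decreasing and left-continuous, and so is $-L_t$. Note also that $v_t-e^{-c't}v_0$ is continuous in space. Finally, let
\[
z_t=pu_t+(1-p)v_t .
\]
Since $pc=(1-p)c'$, the weak form of \eqref{eq:main} gives, for $\phi\in C_c^2(\R)$,
\begin{equation}\label{eq:weak}
\mathrm{d}\langle z_t,\phi\rangle=p\big(\tfrac12\langle u_t,\phi''\rangle+\alpha\langle u_t(1-u_t),\phi\rangle\big)\dd t+p\int\phi\sqrt{\nu u_t(1-u_t)}\,W(\mathrm{d}t,\mathrm{d}x).
\end{equation}

Constants $C$ may change from line to line. They depend on $c,c',\alpha,\nu$ and on auxiliary parameters that have been fixed. They depend on the initial condition only through $\ell$, and not at all in statements which do not assume admissibility.

\section{Proof of Theorem \ref{thm:compact}}\label{sec:compact}

For $b\in\R$ let
\[
A^b_t=\int_0^t\!\!\int_{b-1}^bu(s,x)\dd x\dd s,\qquad
\tau_b=\inf\Big\{t>0:\max_{[b-1,b]}u_t\geq\tfrac12\Big\}.
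\]
We first show that the edge is unlikely to pass $b$ while $A^b$ is small. The next two results, and Lemma \ref{lem:box}, do not use the sign of $\alpha$. They therefore apply to $\bar w$ as well.

\begin{prop}\label{prop:support}
Suppose that $w_0$ vanishes to the right of $b-2$. For every bounded stopping time $\rho\leq\tau_b$,
\[
\PP(R_\rho>b)\leq C\,\E A^b_\rho .
\]
\end{prop}

\begin{proof}
By translation we may take $b=1$. Let $g(x)=100\nu^{-1}(x^+)^3(1-x)^{-2}$ for $x<1$. This function is $C^2$, and $g''/g^2\to6\nu/100<\nu/16$ as $x\uparrow1$. Hence $|g''|\leq\frac\nu{16}g^2+C$ on $[0,1)$.

For an integer $n>2|\alpha|/\nu$, choose a concave non-decreasing $C^2$ function $\chi_n$ which is the identity on $[0,n]$ and constant on $[2n,\infty)$. Let $h=\chi_n\circ g$, extended to $[1,\infty)$ by that constant. Then $h$ is bounded and $C^2$, it vanishes on $(-\infty,0]$, and $h\geq n$ on $[1,\infty)$. Since $h\geq g/2$ wherever $g<2n$,
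\[
h''\leq|g''|\ind_{\{g<2n\}}\leq\tfrac\nu4h^2+C\qquad\text{on }[0,1),
\]
with $C$ independent of $n$.

By \eqref{eq:firstmoment} and a cutoff at $+\infty$, Equation \eqref{eq:weak} holds for $\phi=h$. Put $Y_t=p^{-1}\langle z_t,h\rangle$, so that $Y_0=0$. By It\^o's formula, $1-e^{-Y_t}$ has drift
\[
e^{-Y_t}\int\Big[\tfrac12u_th''+u_t(1-u_t)\big(\alpha h-\tfrac\nu2h^2\big)\Big]\dd x .
\]
The integrand is zero on $(-\infty,0]$, and it is non-positive on $[1,\infty)$ by the choice of $n$. On $[0,1]$ we have $1-u_t\geq1/2$ for $t\leq\tau_b$, and $\alpha h-\frac\nu2h^2\leq\frac{\alpha^2}\nu-\frac\nu4h^2$. So there the integrand is at most
\[
\tfrac\nu8u_th^2+Cu_t+\tfrac{\alpha^2}\nu u_t-\tfrac\nu8u_th^2\leq Cu_t .
\]
Thus $1-e^{-Y}-CA^b$, stopped at $\rho$, is a bounded supermartingale, and $\E[1-e^{-Y_\rho}]\leq C\E A^b_\rho$. On $\{R_\rho>b\}$ we have $\int_b^\infty v_\rho>0$, because $v_\rho$ is continuous on $(b,\infty)$. Hence $Y_\rho\to\infty$ on this event as $n\to\infty$, and Fatou's lemma finishes the proof.
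\end{proof}

\begin{corol}\label{cor:support}
Fix $t_0\in(0,1]$ and $\beta\in(0,1)$. If $w_0$ vanishes to the right of $b-2$, then for all $t\geq t_0$ and $\lambda>0$,
\begin{align}
\PP(R_t>b)&\leq Ct\,(\E A^b_t)^\beta,\label{eq:supp1}\\
\PP(R_t>b)&\leq\E[1\wedge\lambda A^b_t]+Ct/\lambda.\label{eq:supp2}
\end{align}
\end{corol}

\begin{proof}
Cover $[0,t]$ by $\lceil t/t_0\rceil$ subintervals of length $t_0$ and apply Lemma \ref{lem:box} to each. This gives
\[
\PP(\tau_b\leq t)\leq Ct(\E A^b_t)^\beta,\qquad\PP(\tau_b\leq t,\ A^b_t\leq1/\lambda)\leq Ct/\lambda .
\]
For \eqref{eq:supp1} we may assume $\E A^b_t\leq1$, and we use the first bound and Proposition \ref{prop:support} with $\rho=t\wedge\tau_b$. For \eqref{eq:supp2} take $\rho=t\wedge\tau_b\wedge\inf\{s:A^b_s\geq1/\lambda\}$. Then $\PP(R_\rho>b)\leq C/\lambda$, while $\PP(\rho<t)\leq\PP(A^b_t\geq1/\lambda)+Ct/\lambda$ by the second bound.
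\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:compact}]
For $b\geq\ell+2$, the bound \eqref{eq:firstmoment} gives $\E A^b_t\leq t\exp(\alpha t-(b-\ell-1)^2/2t)$. Insert this in \eqref{eq:supp1}, for $w$ and for $\bar w$. As $\beta<1$ is arbitrary, we obtain the upper bounds in \eqref{eq:tails}. Together with \eqref{eq:Rmonotone} they give the first assertion. For later use let $\Gamma_t=\max\{\ell,R_t,-L_t\}$. The choice $\beta=1/2$ gives
\begin{equation}\label{eq:Gamma}
\PP(\Gamma_t>b)\leq Ct^{3/2}\exp\Big(\frac{\alpha t}2-\frac{(b-\ell-1)^2}{4t}\Big),\qquad t\geq1,\ b\geq\ell+2 .
\end{equation}
An active dual particle neither splits nor becomes dormant before time $t$ with probability $e^{-(c+\alpha)t}$. Therefore
\[
\PP(R_t>b)\geq\E u(t,b+1)\geq e^{-(c+\alpha)t}\,\dP(B_t>b+\ell+1),
\]
and the same lower bound holds for $\PP(L_t<-b)$. This proves \eqref{eq:tails}.

For the last assertion fix $t>0$ and rationals $x_1<x_2$. The function $\phi(x)=\big(((x-x_1)(x_2-x))^+\big)^3$ belongs to $C^2_c$. It is convex near $x_1$ and $x_2$, so $\phi''/\phi$ is bounded below on $(x_1,x_2)$. Hence there is $K>0$ such that $X_s=\langle u_s,\phi\rangle$ has drift at least $c\langle v_s,\phi\rangle-KX_s$, and $\mathrm{d}\langle X\rangle_s\leq KX_s\dd s$. For $\eps>0$ the function $\lambda_\eps(s)=(e^{K(t+\eps-s)}-1)^{-1}$ solves $\lambda'=K(\lambda+\lambda^2)$ on $[0,t]$. By It\^o's formula,
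\[
U^\eps_s=\exp\Big(-\lambda_\eps(s)X_s+c\int_0^s\lambda_\eps(r)\langle v_r,\phi\rangle\dd r\Big)
\]
is a supermartingale, so $\E U^\eps_t\leq1$. On $\{X_t=0<\langle v_t,\phi\rangle\}$ we have $U_t^\eps\to\infty$ as $\eps\downarrow0$, since $r\mapsto\langle v_r,\phi\rangle$ is continuous and $\lambda_0$ is not integrable at $t$. By Fatou's lemma this event is null. So, almost surely, $v_t$ vanishes almost everywhere on each rational interval on which $u_t$ vanishes. If $v_0$ is left-continuous, then so is $v_t$, and we get $R_t\leq R(u_t)$. The same argument for $(1-u,1-v)$ gives $L_t\geq L(u_t)$.
\end{proof}

\section{Proof of Theorem \ref{thm:scaling}}\label{sec:scaling}

In this section $\alpha=0$ and $w_0$ is admissible. Define the midpoint and the misplaced mass by
\[
M_t=\int(z_t-H_0)\dd x,\qquad D_t=\int_{M_t}^\infty z_t\dd x=\int_{-\infty}^{M_t}(1-z_t)\dd x .
\]
For $k\in\{2,4\}$ and $m\in\R$ put
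\[
\Lambda^k_t(m)=\int k(x-m)^{k-1}(z_t-H_m)(x)\dd x,\qquad I_t=\Lambda^2_t(M_t).
\]
The integrand is non-negative. Using $\int(z_t-H_{M_t})=0$ and expanding $z_t$ around $H_{M_t}$, we find
\begin{equation}\label{eq:identities}
\Lambda^2_t(m)=I_t+(M_t-m)^2,\qquad I_t=2\iint_{x<y}(1-z_t(x))z_t(y)\dd x\dd y .
\end{equation}
Let $y_+=\int_m^\infty z_t$ and $y_-=\int_{-\infty}^m(1-z_t)$. Since $0\leq z_t\leq1$, we have $\Lambda_t^k(m)\geq y_+^k+y_-^k$. Also $M_t-m=y_+-y_-$ and $D_t\leq y_+\vee y_-$. Consequently
\begin{equation}\label{eq:bathtub}
\big(|M_t-m|\vee D_t\big)^k\leq\Lambda^k_t(m).
\end{equation}
By \eqref{eq:identities}, \eqref{eq:bathtub} and Lemma \ref{lem:inversions},
\begin{equation}\label{eq:EI}
\E D_t^2\leq\E I_t\leq C(1+\sqrt t).
\end{equation}

\begin{prop}\label{prop:bulk}
There are a standard Brownian motion $B$ and $\delta>0$ such that, for large $T$,
\[
\PP\Big(\sup_{t\leq T}\big(|M_t-B_{pt}|\vee D_t\big)>T^{9/20}\Big)\leq CT^{-\delta}.
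\]
\end{prop}

\begin{proof}
By \eqref{eq:weak}, the process
\[
\langle z_t-H_m,\phi\rangle-\frac p2\int_0^t\big(\langle u_s-H_m,\phi''\rangle+\phi'(m)\big)\dd s
\]
is a continuous martingale for $\phi\in C^2_c$. This extends to polynomials $\phi$, because up to time $T$ the interfaces lie in $[-\Gamma_T,\Gamma_T]$, and $\Gamma_T$ has all moments by \eqref{eq:Gamma}. It follows that $M_t$ and $\Lambda^2_t(m)-pt$ are continuous martingales. It also follows that $\Lambda^4_t(m)$ is a continuous submartingale, with drift
\[
0\leq12p\int(x-m)(u_t-H_m)(x)\dd x\leq6\Lambda^2_t(m).
\]
By the Markov property we may use these facts from time $t$ onwards with $m=M_t$. With \eqref{eq:identities} we get
\begin{align}
\E[(M_{t+h}-M_t)^2\mid\F_t]&=ph+I_t-\E[I_{t+h}\mid\F_t],\label{eq:second}\\
\E[\Lambda^4_{t+h}(M_t)\mid\F_t]&\leq\Lambda^4_t(M_t)+6hI_t+3ph^2.\notag
\end{align}
For $t\leq T$ we have $\Lambda^4_t(M_t)\leq8\Gamma_T^2I_t$ and $I_t\leq8\Gamma_T^2$. Split according to whether $\Gamma_T^2$ exceeds a large multiple of $T\log T$. Then \eqref{eq:Gamma} and \eqref{eq:EI} give $\E\Lambda_t^4(M_t)\leq CT^{3/2}\log T$. Hence
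\begin{equation}\label{eq:fourth}
\E\Lambda^4_{t+h}(M_t)\leq CT^{3/2}\log T,\qquad t\leq T,\ h\leq T^{3/4}.
\end{equation}

Let $N=\lceil T^{1/4}\rceil$, $h=T/N$, $t_k=kh$ and $Q_k=\langle M\rangle_{t_{k+1}}-\langle M\rangle_{t_k}$. By \eqref{eq:second} and \eqref{eq:EI},
\[
\sum_{k<N}\E\big|\E[Q_k\mid\F_{t_k}]-ph\big|\leq CT^{3/4}.
\]
The Burkholder--Davis--Gundy inequality, \eqref{eq:bathtub} and \eqref{eq:fourth} give $\sum_{k<N}\E Q_k^2\leq CT^{7/4}\log T$. Apply Doob's $L^2$ inequality to the partial sums of $Q_k-\E[Q_k\mid\F_{t_k}]$, and use the monotonicity of $\langle M\rangle$ between grid points. This yields
\[
\E\sup_{t\leq T}|\langle M\rangle_t-pt|\leq CT^{7/8}\log T .
\]
In particular $\langle M\rangle_\infty=\infty$ almost surely, so $M_t=M_0+B_{\langle M\rangle_t}$ for a standard Brownian motion $B$. The supremum above exceeds $T^{8/9}$ with probability at most $CT^{-1/72}\log T$. The probability that $|B_s-B_{s'}|>\frac12T^{9/20}$ for some $s,s'\leq2T$ with $|s-s'|\leq T^{8/9}$ is at most $CT\exp(-T^{1/90}/C)$. This proves the bound for $|M_t-B_{pt}|$.

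Finally, $D_t^4\leq\Lambda^4_t(M_{t_k})$ on $[t_k,t_{k+1}]$. The maximal inequality for submartingales and \eqref{eq:fourth} give
\[
\PP\Big(\sup_{t\leq T}D_t>T^{9/20}\Big)\leq CNT^{3/2-9/5}\log T\leq CT^{-1/20}\log T.\qedhere
\]
\end{proof}

The next result says that the edge advances appreciably only when the midpoint pushes it. Write $M^*_t=\max_{s\leq t}M_s$.

\begin{prop}\label{prop:edge}
For $0<\eps<1/100$ and large $T$,
\[
\PP\Big(\sup_{0<t\leq T}|R_t-M^*_t|>4T^{9/20+2\eps}\Big)\leq CT^{-\eps}.
\]
\end{prop}

\begin{proof}
For $s>0$ we have $z_s\leq H_{R_s}$, so $M_s\leq R_s$. Hence $M_t^*\leq R_t$ for $t>0$. For the other direction put
\[
N=\lceil T^{1/10}\rceil,\quad h=T/N,\quad t_k=kh,\quad a=T^{9/20+2\eps},\quad d=T^{7/20+2\eps},
\]
and let $r_k=\ell\vee R_{t_k}$ and $b_k=(r_k+d)\vee(M_{t_k}+a)$. We claim that
\begin{equation}\label{eq:onestep}
\PP(R_{t_{k+1}}>b_k\mid\F_{t_k})\leq CT^{-7/10}+CT^{-7/20-\eps}D_{t_k}.
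\end{equation}

To prove this, restart the solution from $w_{t_k}$, which vanishes to the right of $r_k$. Write $\E'$ for its expectation and $A=A^{b_k}$. Let $\lambda=T^2$ and $\theta_j=4^jT^{7/10+2\eps}$. By \eqref{eq:supp2}, the left side of \eqref{eq:onestep} is at most
\[
\frac CT+\lambda\E'A_{\theta_0}+\sum_{j\geq0:\ \theta_j\leq h}\E'\big[1\wedge\lambda(A_{4\theta_j}-A_{\theta_j})\big].
\]
By \eqref{eq:firstmoment}, the second term is at most $\lambda\theta_0\exp(-(d-1)^2/2\theta_0)$. This decays faster than any power of $T$, because $d^2/\theta_0=T^{2\eps}$. Next, $\lambda\theta_j^{-3}\leq1$ and $a/\sqrt h\geq T^{2\eps}$. So Lemma \ref{lem:chaining} with $m=M_{t_k}$ bounds the $j$-th summand by
\[
C\big(\exp(-T^{2\eps})+\theta_j^{-1/2}D_{t_k}+\theta_j^{-1}\big).
\]
There are $O(\log T)$ summands and $\theta_j$ grows geometrically, so \eqref{eq:onestep} follows.

By \eqref{eq:EI} we have $\E D_{t_k}\leq CT^{1/4}$. Summing \eqref{eq:onestep} over $k<N$ shows that, outside an event of probability $CT^{-\eps}$, we have $r_{k+1}\leq b_k$ for all $k<N$. Since $r_0=\ell\leq M_0+2\ell$, induction then gives
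\[
r_{k+1}\leq M^*_{t_k}+2\ell+a+(k+1)d\leq M^*_{t_k}+4T^{9/20+2\eps}.
\]
For $t\in[t_k,t_{k+1}]$ we have $R_t\leq r_{k+1}$ and $M^*_{t_k}\leq M^*_t$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:scaling}]
We may assume $\gamma<1/2$. Fix $\gamma'\in(9/20,\gamma)$. The reflected solution solves the same equation and has midpoint $-M_t$. So Proposition \ref{prop:edge} also compares $L_t$ with $\min_{s\leq t}M_s$. Moreover,
\[
p\|u_t-H_{M_t}\|_{L^1}+(1-p)\|v_t-H_{M_t}\|_{L^1}=2D_t .
\]
By the two propositions there is $\delta>0$ such that, outside an event of probability $CT^{-\delta}$, all three errors in the theorem are at most $T^{\gamma'}$ throughout $(0,T]$. The Borel--Cantelli lemma along $T=2^n$ gives the almost sure statements.

By \eqref{eq:Gamma}, $\E\Gamma_T^2\leq CT\log T$. The Cauchy--Schwarz inequality on the exceptional event therefore gives
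\[
\E\Big|R_T-L_T-\Big(\max_{s\leq pT}B_s-\min_{s\leq pT}B_s\Big)\Big|\leq2T^{\gamma'}+CT^{-\delta/2}\sqrt{T\log T}=o(\sqrt T).
\]
The expected range of $B$ on $[0,pT]$ is $\sqrt{8pT/\pi}$.
\end{proof}

\section{Proof of Theorem \ref{thm:speed}}\label{sec:speed}

Now let $\alpha>0$. Under $\dP_\sigma$ the dual process starts from one particle at $(0,\sigma)$, and $K_t$ denotes the position of its rightmost particle. By \eqref{eq:manytoone},
\begin{equation}\label{eq:Kexp}
\dE_\sigma e^{\kappa K_t}\leq e^{(\alpha+\kappa^2/2)t},\qquad\kappa\in\R .
\end{equation}
Put
\[
k(t)=\min_\sigma\dE_\sigma K_t,\qquad\psi_\kappa(t)=\max_\sigma\dE_\sigma e^{-\kappa K_t}\quad(\kappa>0).
\]
Keeping only the descendants of the rightmost particle at time $t$ shows that $k(t+s)\geq k(t)+k(s)$ and $\psi_\kappa(t+s)\leq\psi_\kappa(t)\psi_\kappa(s)$. By symmetry, $2\dE_\sigma K_t$ is the expected distance between the leftmost and the rightmost particle. Hence $k(t)>0$ for $t>0$. By Fekete's lemma and \eqref{eq:Kexp},
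\begin{equation}\label{eq:V}
V:=\lim_{t\to\infty}\frac{k(t)}t=\sup_{t>0}\frac{k(t)}t\in(0,\infty).
\end{equation}

Given $V'\in(0,V)$, choose $h$ with $k(h)>V'h$. Differentiating at $\kappa=0$ shows that $\psi_\kappa(h)\leq e^{-\kappa V'h}$ for some $\kappa>0$. Therefore
\begin{equation}\label{eq:lowerdev}
\psi_\kappa(t)\leq Ce^{-\kappa V't},\qquad t\geq0 .
\end{equation}
In particular $\dE_\sigma(Vt-K_t)^+\leq(V-V')t+C$. As $V'$ is arbitrary, this expectation is $o(t)$. For a marker $\sigma$ which attains $k(t)$ we have $\dE_\sigma K_t\leq Vt$, and so $\dE_\sigma(K_t-Vt)^+\leq\dE_\sigma(Vt-K_t)^+$. It follows that
\begin{equation}\label{eq:upperdev}
\lim_{t\to\infty}\min_\sigma\dP_\sigma\big(K_t\geq(V+\eps)t\big)=0\qquad\text{for all }\eps>0 .
\end{equation}

\begin{prop}\label{prop:meanspeed}
If $u_0=v_0=H_0$, then $\limsup_{t\to\infty}\E R_t/t\leq V$.
\end{prop}

\begin{proof}
By \eqref{eq:Gamma} the family $(R_t/t)_{t\geq1}$ is uniformly integrable. So if the claim fails, there are $\eps,\delta\in(0,1)$ and arbitrarily large $t$ with $\PP(R_t>(V+3\eps)t)\geq\delta$. For such $t$ put $n=\lfloor\eps t/2\rfloor$, $J=8/\eps$ and
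\[
b_i=(V+2\eps)t+2i,\qquad\rho_i=\inf\{s:R_s>b_i\},\qquad0\leq i\leq n .
\]
On $\{R_t>(V+3\eps)t\}$ all the stopping times $\rho_i$ are at most $t$. Hence at most $t/J\leq n/2$ of the differences $\rho_{i+1}-\rho_i$ are $J$ or larger. So there is a deterministic $i<n$ such that, with $\rho=\rho_i$ and $b=b_{i+1}$,
\[
\PP(\rho\leq t,\ R_{\rho+J}>b)\geq\delta/2 .
\]
By left-continuity of $R$ and \eqref{eq:Rmonotone}, $w_\rho$ vanishes to the right of $b-2$. The strong Markov property, \eqref{eq:supp1} with $\beta=1/2$ and Jensen's inequality give
\[
\int_0^J\E\Big[\int_{b-1}^bu(\rho+s,x)\dd x;\ \rho\leq t\Big]\dd s\geq\Big(\frac\delta{2CJ}\Big)^2 .
\]
Let $t'=t+J+1$. Apply Lemma \ref{lem:survival} at time $\rho+s$ and average over $s\in[0,J]$. By duality and symmetry we obtain, for both markers $\sigma$,
\[
\dP_\sigma(K_{t'}\geq b)=\E\, w_{t'}(b,\sigma)\geq\frac{\kappa_0}J\Big(\frac\delta{2CJ}\Big)^2 .
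\]
The right side does not depend on $t$, and $b\geq(V+\eps)t'$ for large $t$. This contradicts \eqref{eq:upperdev}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:speed}]
\emph{Upper bound.} Suppose that $w_0\leq H_r$ and $b\geq r$, and let $\mu=e^{-x}\ind_{\{x>b\}}\mathrm{d}x\otimes\delta_{\dor}$. Then $\PP(R_h\leq b)=\lim_{\lambda\to\infty}\E e^{-\lambda\mu(w_h)}$. By \eqref{eq:poisson}, this can only decrease when $w_0$ is replaced by $H_r$.

Let $R^H$ denote the right edge of the solution started from $H_0$. For an admissible solution and $n\geq1$ we have $w_{nh}\leq H_{R_{nh}}$. So, given $\F_{nh}$, the non-negative increment $R_{(n+1)h}-R_{nh}$ is stochastically dominated by $R^H_h$. These increments thus have conditional means at most $\E R^H_h$ and bounded second moments. The strong law for martingales and the monotonicity of $R$ give $\limsup R_t/t\leq\E R^H_h/h$ almost surely. Letting $h\to\infty$ and using Proposition \ref{prop:meanspeed}, we get $\limsup R_t/t\leq V$.

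\emph{Lower bound.} Let $0<V''<V'<V$. By duality and \eqref{eq:lowerdev},
\begin{equation}\label{eq:behind}
\E[1-u(t,x)]\leq\dP_{\act}(K_t\leq x+\ell)\leq Ce^{\kappa(x-V't)}.
\end{equation}
By Lemma \ref{lem:box} for $\bar w$, the probability that $u\leq1/2$ somewhere in $[j,j+1]\times[V''j,V''j+1]$ is at most $Ce^{-\kappa(V'-V'')j/2}$ for $j\geq1$. So almost surely $R(u_t)\geq V''\lfloor t\rfloor$ for all large $t$. Since $R(u_t)\leq R_t$, both limits equal $V$.

\emph{Left edge.} Let $b\geq\ell+2$, and define $\bar A^b$ and $\bar\tau_b$ from $\bar w$. Apply Proposition \ref{prop:support} with $\rho=t\wedge\bar\tau_b$ and let $t\to\infty$. With Lemma \ref{lem:box} and \eqref{eq:behind} we obtain
\[
\PP\Big(\inf_tL_t<-b\Big)\leq C\,\E\bar A^b_\infty+\PP(\bar\tau_b<\infty)\leq Ce^{-\kappa b}+C\sum_{j\geq0}e^{-\kappa(b+V'j)/2}.
\]
This tends to zero as $b\to\infty$, and $L_t$ is non-increasing.
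\end{proof}

\section{Auxiliary results}\label{sec:aux}

It remains to prove the lemmas used above. The first holds for either sign of $\alpha$.

\begin{lemma}\label{lem:box}
Fix $t_0\in(0,1]$, $k>0$ and $\beta\in(0,1)$. Let $Q=[s,s+t_0]\times[b-1,b]$ with $s\geq0$, and let $U=\iint_Qu$. Assume that $s\geq1$ or that $u_0$ vanishes to the right of $b-2$. Then, for all $\eta>0$,
\[
\PP\Big(\max_Qu\geq\tfrac12,\ U\leq\eta\Big)\leq C\eta^k,\qquad\PP\Big(\max_Qu\geq\tfrac12\Big)\leq C(\E U)^\beta,
\]
with $C$ independent of $s$ and $b$.
\end{lemma}

\begin{proof}
Use \eqref{eq:mild} started at time $(s-1)^+$. Under either assumption, the first term is Lipschitz on $Q$ with a universal constant. The other two terms are convolutions of the heat kernel with bounded integrands over a time interval of length at most $2$. By the Burkholder--Davis--Gundy inequality and the standard heat kernel estimates, their increments have $L^m$ norm at most $C_m(|t-t'|^{1/4}+|x-x'|^{1/2})$ for every $m\geq2$. Let $\Theta$ be the $\frac15$-H\"older constant of $u$ on $Q$ for the maximum norm. By Kolmogorov's criterion, every moment of $\Theta$ is bounded uniformly in $s$, $b$ and $w_0$.

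If $u\geq1/2$ at a point of $Q$, then $u\geq1/4$ on a square in $Q$ of side $(t_0/2)\wedge(4\Theta)^{-5}$. If also $U\leq\eta<t_0^2/16$, this forces $(4\Theta)^{10}\geq1/(4\eta)$. Markov's inequality gives the first bound, which is trivial for larger $\eta$. Consequently $\PP(\max_Qu\geq1/2)\leq\E U/\eta+C\eta^k$. Now take $k=\beta/(1-\beta)$ and $\eta=(\E U)^{1-\beta}$.
\end{proof}

In the next four lemmas $\alpha=0$. We construct the two-particle dual process from independent on/off Brownian motions $X,Y$, run for all times, and an independent exponential clock. Let $\zeta$ be the time of the merger, after which the merged particle follows $X$. Let $Z_t$ be the position of $Y_t$ minus that of $X_t$.

\begin{lemma}\label{lem:pair}
For all initial markers and $Z_0=r\geq0$,
\[
\dE[Z_t^-;\ \zeta>t]\leq Ce^{-r^2/4t}\quad(t>0),\qquad\dP(\zeta>t)\leq C\big(rt^{-1/2}+t^{-1/4}\big)\quad(t\geq1).
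\]
\end{lemma}

\begin{proof}
The process $Z$ is a continuous martingale, and $\langle Z\rangle_t\leq2t$ is the sum of the two active times. Let $\mathcal L$ be its local time at $0$. Let $s_1$ be the first zero of $Z$, and $s_{i+1}$ its first zero in $[s_i+1,\infty)$. Then $\mathcal L$ grows only on the intervals $[s_i,s_i+1]$. By Tanaka's formula, its conditional expected growth on each of them is at most $\sqrt2$.

Two particles at the same site merge within unit time with positive probability, for each of the four pairs of markers. Let $\pi_0>0$ be the smallest of these probabilities. By the strong Markov property,
\[
\dE\mathcal L_{t\wedge\zeta}\leq\sqrt2\,\dP(s_1\leq t)\sum_{i\geq0}(1-\pi_0)^i\leq Ce^{-r^2/4t}.
\]
In particular $\dE\mathcal L_\zeta\leq C$. Since $Z_\zeta=0$, Tanaka's formula gives $\dE[Z_t^-;\zeta>t]=\dE Z^-_{t\wedge\zeta}=\frac12\dE\mathcal L_{t\wedge\zeta}$. This proves the first bound.

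For the second, write
\[
\dP(\zeta>t)\leq\dP(\mathcal L_\zeta\geq t^{1/4})+\dP(\mathcal L_t<t^{1/4}).
\]
The first term is at most $Ct^{-1/4}$. The local time at $0$, up to time $s$, of a Brownian motion started at $r$ has the law of $(|B_s|-r)^+$. By time change and \eqref{eq:ontime}, the second term is therefore at most $C/t+\dP(|B_{pt/2}|<r+t^{1/4})$.
\end{proof}

\begin{lemma}\label{lem:inversions}
For admissible initial conditions and $t\geq0$,
\[
\E\iint_{x<y}(1-z_t(x))z_t(y)\dd x\dd y\leq C\sqrt t+8\ell^2 .
\]
\end{lemma}

\begin{proof}
Subtracting the two-particle duality from the one-particle duality gives
\[
\E\big[(1-w_t(X_0))w_t(Y_0)\big]=\dE\big[(1-w_0(X_t))w_0(Y_t);\ \zeta>t\big].
\]
The integrand on the right vanishes unless $X_t$ lies in $[-\ell,\infty)$ and $Y_t$ lies in $(-\infty,\ell]$. Take $X_0=(x,\sigma)$ and $Y_0=(x+r,\sigma')$, and integrate over $x$. By translation invariance the result is at most
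\[
\dE[(2\ell-Z_t)^+;\ \zeta>t]\leq2\dE[Z_t^-;\ \zeta>t]+2\ell\,\dP(|Z_t|\leq2\ell).
\]
Now integrate over $r>0$. The first term contributes at most $C\sqrt t$ by Lemma \ref{lem:pair}. The second contributes at most $8\ell^2$, as the law of $Z_t-r$ does not depend on $r$. Finally, average over the markers.
\end{proof}

For a measure $\mu$ on $\mathcal E$ and $\theta\geq1$ let $\|\mu\|_\theta=\int e^{|x|/\sqrt\theta}\mu(\mathrm{d}x,\mathrm{d}\sigma)$. Since $O_t\leq t$,
\begin{equation}\label{eq:norm}
\|\mu S_t\|_\theta\leq2e^{t/2\theta}\|\mu\|_\theta .
\end{equation}
The next lemma shows that mergers contract these norms from one scale to the next.

\begin{lemma}\label{lem:thinning}
For every $\eps>0$ there are $\theta_\eps\geq1$ and $C_\eps$ with the following property. If $\theta\geq\theta_\eps$, $\|\mu\|_\theta<\infty$, and $\mu'$ is the intensity measure of $\Xi_\theta$ under $\dP^\mu$, then
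\[
\|\mu'\|_{4\theta}\leq\eps\|\mu\|_\theta+C_\eps .
\]
\end{lemma}

\begin{proof}
Put $n=\|\mu\|_\theta$ and order the initial positions as $x_1\leq\dots\leq x_N$. The number of particles at time $\theta$ is at most one plus the number of $i<N$ for which the lines of descent of particles $i$ and $i+1$ have not merged. By Lemma \ref{lem:pair}, its conditional mean is at most
\[
1+C\theta^{-1/2}\max_i|x_i|+C\theta^{-1/4}N .
\]
We have $\theta^{-1/2}\max_i|x_i|\leq\log(1+\sum_ie^{|x_i|/\sqrt\theta})$. Jensen's inequality thus gives
\[
\mu'(\mathcal E)\leq C\big(1+\log(1+n)+\theta^{-1/4}n\big).
\]
Also $\mu'\leq\mu S_\theta$, so $\|\mu'\|_\theta\leq4n$ by \eqref{eq:norm}. By the Cauchy--Schwarz inequality,
\[
\|\mu'\|_{4\theta}\leq\big(\mu'(\mathcal E)\|\mu'\|_\theta\big)^{1/2}\leq C\sqrt{n(1+\log(1+n))}+C\theta^{-1/8}n .
\]
The first term is sublinear in $n$, and the claim follows.
\end{proof}

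\begin{lemma}\label{lem:chaining}
For all $w_0$, all $\theta\geq1$, $\lambda>0$ and all $b,m\in\R$,
\[
\E\big[1\wedge\lambda(A^b_{4\theta}-A^b_\theta)\big]\leq C\Big(1+\frac\lambda{\theta^3}\Big)\Big(e^{-(b-m)/\sqrt\theta}+\frac1{\sqrt\theta}\int_m^\infty z_0\dd x+\frac1\theta\Big).
\]
\end{lemma}

\begin{proof}
We may take $b=0$. Fix $\lambda$, and write $A=A^0$ and $F_\theta=1\wedge\lambda(A_{4\theta}-A_\theta)$. Call a measure $\varrho$ on $\mathcal E$ \emph{$\theta$-dominating} if
\[
\E F_\theta\leq\varrho(S_{\theta/4}w_0)\qquad\text{for every initial condition }w_0 .
\]
We claim that for each $\theta\geq1$ there is such a measure with $\|\varrho\|_\theta\leq C(1+\lambda\theta^{-3})$.

Suppose that $\varrho$ is $\theta$-dominating and has finite norm. The interval $[4\theta,16\theta]$ is the union of the translates $3i\theta+[\theta,4\theta]$ for $i=1,\dots,4$. Use the Markov property at the times $3i\theta$, and then the identity $\E w_t=S_tw_0$ from time $2\theta$ onwards. This gives
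\[
\E[F_{4\theta}\mid\F_{2\theta}]\leq1\wedge\mu(w_{2\theta})\leq2\big(1-e^{-\mu(w_{2\theta})}\big),\qquad\text{where }\mu=\sum_{i=1}^4\varrho S_{(3i-7/4)\theta}.
\]
Let $\mu'$ be as in Lemma \ref{lem:thinning}. By \eqref{eq:poisson} and the inequality $1-\prod(1-y_i)\leq\sum y_i$,
\[
\E\big[1-e^{-\mu(w_{2\theta})}\mid\F_\theta\big]\leq\mu'(w_\theta).
\]
Hence $\E F_{4\theta}\leq2\mu'(S_\theta w_0)$, which means that $2\mu'$ is $4\theta$-dominating. By \eqref{eq:norm}, $\|\mu\|_\theta\leq8e^6\|\varrho\|_\theta$. Choose $\eps$ with $16e^6\eps=4^{-3}$. For $\theta\geq\theta_\eps$, Lemma \ref{lem:thinning} gives
\begin{equation}\label{eq:recursion}
\|2\mu'\|_{4\theta}\leq4^{-3}\|\varrho\|_\theta+2C_\eps .
\end{equation}
To start the recursion, let $\mu_0$ be Lebesgue measure on $[-1,0]\times\{\act\}$. The measure $\lambda\int_\theta^{4\theta}\mu_0S_{s-\theta/4}\dd s$ is $\theta$-dominating. For $1\leq\theta\leq4\theta_\eps$ its norm is at most $C\lambda\theta^{-3}$. Iterating \eqref{eq:recursion} proves the claim.

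It follows that
\[
\E F_\theta\leq C(1+\lambda\theta^{-3})\sup_{(x,\sigma)\in\mathcal E}e^{-|x|/\sqrt\theta}S_{\theta/4}w_0(x,\sigma).
\]
Now $w_0\leq H_m+w_0\ind_{(m,\infty)}$. The exponential Chebyshev inequality gives $S_{\theta/4}H_m(x,\sigma)\leq Ce^{(m-x)/\sqrt\theta}$, which contributes at most $Ce^{m/\sqrt\theta}$ to the supremum. For the other part, condition on the marker process. By \eqref{eq:ontime} and the bound on the Gaussian density,
\[
S_{\theta/4}\big(w_0\ind_{(m,\infty)}\big)\leq\frac C\theta+\frac C{\sqrt\theta}\int_m^\infty(u_0+v_0)\dd x .
\]
Since $u_0+v_0\leq Cz_0$, the lemma follows.
\end{proof}

The last lemma states that, under selection, local mass has a lasting effect at the place where it sits.

\begin{lemma}\label{lem:survival}
Let $\alpha>0$. There is $\kappa_0>0$ such that, for all $w_0$, all $(b,\sigma)\in\mathcal E$ and all $t\geq1$,
\[
\E\, w_t(b,\sigma)\geq\kappa_0\int_{b-1}^bu_0(x)\dd x .
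\]
\end{lemma}

\begin{proof}
Take $b=0$ and start the dual process from $(0,\sigma)$. Let $d_t$ be the distance from the origin to the nearest particle. Among the descendants of that particle at time $t+s$, consider the one with the largest displacement in the direction of the origin. This shows that $d_{t+s}\leq|d_t-K'|$, where, given the past, $K'$ is distributed as $K_s$ under one of the laws $\dP_{\sigma'}$.

Fix $\kappa>0$ as in \eqref{eq:lowerdev} with $V'=V/2$. For $d\geq0$ we have $e^{\kappa|d-K'|}\leq e^{\kappa d}e^{-\kappa K'}+e^{\kappa K'}$. With \eqref{eq:Kexp} this gives
\[
\dE_\sigma e^{\kappa d_{t+s}}\leq\psi_\kappa(s)\,\dE_\sigma e^{\kappa d_t}+e^{(\alpha+\kappa^2/2)s}.
\]
The function $\psi_\kappa$ is bounded, and $\psi_\kappa(s)<1$ for large $s$. Hence $\sup_t\dE_\sigma e^{\kappa d_t}<\infty$. So there is $d^*$ with $\dP_\sigma(d_{t-1}\leq d^*)\geq1/2$ for all $t\geq1$ and both markers.

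On this event, follow a line of descent of the nearest particle for one more unit of time. Whatever its marker at time $t-1$, its law at time $t$ dominates $2\kappa_0$ times Lebesgue measure on $[-1,0]\times\{\act\}$, for a constant $\kappa_0>0$ determined by $d^*,c,c'$. If $\xi^*$ is its endpoint, duality gives
\[
\E\, w_t(0,\sigma)=\dE_\sigma\Big[1-\prod_{\xi\in\Xi_t}(1-w_0(\xi))\Big]\geq\dE_\sigma\big[w_0(\xi^*);\ d_{t-1}\leq d^*\big]\geq\kappa_0\int_{-1}^0u_0(x)\dd x.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BMSV} S.~Belhaouari, T.~Mountford, R.~Sun and G.~Valle. Convergence results and sharp estimates for the voter model interfaces. \emph{Electron. J. Probab.} 11 (2006), 768--801.

\bibitem{BGKW} J.~Blath, A.~Gonz\'alez Casanova, N.~Kurt and M.~Wilke-Berenguer. A new coalescent for seed-bank models. \emph{Ann. Appl. Probab.} 26 (2016), 857--891.

\bibitem{BHJN} J.~Blath, M.~Hammer, D.~Jacobi and F.~Nie. How the interplay of dormancy and selection affects the wave of advance of an advantageous gene. arXiv:2106.08655.

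\bibitem{BHN} J.~Blath, M.~Hammer and F.~Nie. The stochastic Fisher-KPP equation with seed bank and on/off branching coalescing Brownian motion. \emph{Stoch. Partial Differ. Equ. Anal. Comput.} 11 (2023). arXiv:2005.01650.

\bibitem{BJ} J.~Blath and D.~Jacobi. On/off super-Brownian motion: characterization, construction and long-term behaviour. arXiv:2307.10968.

\bibitem{BuJ} M.~Buckland and D.~Jacobi. The on/off Brownian snake. arXiv:2604.01852.

\bibitem{CoDo} J.~G. Conlon and C.~R. Doering. On travelling waves for the stochastic Fisher--Kolmogorov--Petrovsky--Piscunov equation. \emph{J. Stat. Phys.} 120 (2005), 421--477.

\bibitem{CoDu} J.~T. Cox and R.~Durrett. Hybrid zones and voter model interfaces. \emph{Bernoulli} 1 (1995), 343--370.

\bibitem{Is} I.~Iscoe. On the supports of measure-valued critical branching Brownian motion. \emph{Ann. Probab.} 16 (1988), 200--221.

\bibitem{MMR} C.~Mueller, L.~Mytnik and L.~Ryzhik. The speed of a random front for stochastic reaction-diffusion equations with strong noise. \emph{Comm. Math. Phys.} 384 (2021), 699--732.

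\bibitem{MS} C.~Mueller and R.~B. Sowers. Random travelling waves for the KPP equation with noise. \emph{J. Funct. Anal.} 128 (1995), 439--498.

\bibitem{MT} C.~Mueller and R.~Tribe. Finite width for a random stationary interface. \emph{Electron. J. Probab.} 2 (1997), no.~7, 1--27.

\bibitem{Nie} F.~Nie. The compact interface property for the stochastic heat equation with seed bank. \emph{Electron. Commun. Probab.} 27 (2022), 1--15. arXiv:2107.06599.

\bibitem{Sh} T.~Shiga. Stepping stone models in population genetics and population dynamics. In \emph{Stochastic Processes in Physics and Engineering}, Reidel, 1988, 345--355.

\bibitem{SS} A.~Sturm and J.~M. Swart. Tightness of voter model interfaces. \emph{Electron. Commun. Probab.} 13 (2008), 165--174.

\bibitem{SSY} R.~Sun, J.~M. Swart and J.~Yu. An invariance principle for biased voter model interfaces. \emph{Bernoulli} 27 (2021). arXiv:1908.02944.

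\bibitem{T} R.~Tribe. Large time behavior of interface solutions to the heat equation with Fisher--Wright white noise. \emph{Probab. Theory Related Fields} 102 (1995), 289--311.

\end{thebibliography}

\end{document}
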